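\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\Fin}{F_{\mathrm{in}}}

\title{A short proof of the spectral gap and of exponential convergence to equilibrium for the multi-species Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

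\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the constructive spectral gap estimate of Gualdani and Zamponi for the linearized multi-species Landau operator, with arbitrary masses and in the sharp anisotropic norm. Following an idea of Desvillettes, we take two moments of the cross product that appears in the dissipation. Taken against one fixed species, these moments control the gradients of all species at once, and the Poincar\'e inequality on a ball finishes the proof. The spectral gap for a single species is not assumed: it is obtained as a special case. We also derive exponential convergence to equilibrium on the torus, for the linear system and for the nonlinear system near equilibrium, without an abstract hypocoercivity theorem.
\end{abstract}

\section{Introduction}

We consider a plasma made of $N$ species with masses $m_1,\dots,m_N>0$. The densities $F_i(x,p,t)$, with $x\in\T=\R^3/\mathbb Z^3$ and $p\in\R^3$, solve the Landau system
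\begin{equation}\label{eq}
\pa_tF_i+\frac p{m_i}\cdot\na_xF_i=\sum_{j=1}^NQ_{ij}(F_i,F_j),\qquad F|_{t=0}=\Fin,
\end{equation}
where
\begin{gather*}
Q_{ij}(F_i,F_j)=\Div_p\int_{\R^3}A^{(ij)}\Big[\frac p{m_i}-\frac{p'}{m_j}\Big](F_j'\na F_i-F_i\na F_j')\,dp',\\
A^{(ij)}[z]=C^{(ij)}|z|^\gamma\big(|z|^2\,\mathbb I-z\otimes z\big),\qquad C^{(ij)}=C^{(ji)}>0 .
\end{gather*}
A prime denotes evaluation at $p'$. Unless stated otherwise, $\gamma\in[-2,1]$.

We first recall what is known for one species. The spectrum of the linearized operator was studied by Degond and Lemou \cite{DL}. Guo \cite{Guo} proved coercivity in the sharp anisotropic norm by a compactness argument. A constructive proof was reached in three stages. Baranger and Mouhot \cite{BM} reduced hard potentials to Maxwellian molecules, Mouhot \cite{M} treated soft potentials and Sobolev norms, and Mouhot and Strain \cite{MS} recovered the sharp norm by combining \cite{M} with estimates from \cite{Guo}. For exponential convergence on the torus see \cite{MN,CTW}.

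For mixtures, the spectral gap and the exponential convergence are due to Gualdani and Zamponi \cite{GZ}. Their proof takes the one-species theorem as its input. It separates collisions within a species from collisions between species, estimates the latter on the kernel of the former and on its complement, and compares the two kernels through a lemma of Daus, J\"ungel, Mouhot and Zamponi \cite{DJMZ}. The decay is then deduced from the abstract theorem of \cite{MN}. We know of no other constructive proof. Later work on the system, such as \cite{LWW,JWY,Caja}, concerns smoothing, existence and uniqueness.

Our main tool comes from the nonlinear theory. Desvillettes \cite{D15} bounded a weighted Fisher information by the entropy dissipation by taking moments of the cross product $(v-w)\times(\na\log F(v)-\na\log F(w))$; see also \cite{D24}. The work closest to ours is that of Carrapatoso, Desvillettes and He \cite[Section 3]{CDH}. For one species, they recover both $\na\log F$ and $v\times\na\log F$ from such moments, and then control the anisotropy of the pressure tensor by the dissipation. Lemma \ref{lem.grad} below is a linear, multi-species version of their computation. We observe that the moments can all be taken against a single species, and that in the linear setting they give the sharp norm directly. This replaces both the one-species theory and the passage from one species to several.

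\subsection{Main results}

Fix $\rho_i>0$ and $\theta=k_BT>0$, and let
\[
M_i(p)=\frac{\rho_i}{(2\pi m_i\theta)^{3/2}}\,e^{-|p|^2/(2m_i\theta)} .
\]
For $f=(f_1,\dots,f_N)$ and $h=(h_1,\dots,h_N)$ put
\[
\Gamma_i(f,h)=\frac1{\sqrt{M_i}}\sum_{j}Q_{ij}\big(\sqrt{M_i}f_i,\sqrt{M_j}h_j\big),\qquad Lf=\Gamma(f,\sqrt M)+\Gamma(\sqrt M,f).
\]
Write $v=p/m_i$ on the $i$th component. The substitution $F_i=M_i+\sqrt{M_i}f_i$ turns \eqref{eq} into $\pa_tf+v\cdot\na_xf=Lf+\Gamma(f,f)$. The linearized system is
\begin{equation}\label{eq.lin}
\pa_tf+v\cdot\na_xf=Lf,\qquad f|_{t=0}=\fin .
\end{equation}
Let $\cH$ be the Hilbert space with norm
\[
\|f\|_\cH^2=\sum_i\int|f_i|_*^2\,dp,\qquad
|f_i|_*^2:=\bk p^\gamma\big(|\na f_i|^2+|p\times\na f_i|^2+\bk p^2f_i^2\big),
\]
where $\bk p^2=1+|p|^2$. This is exactly the norm of \cite{GZ}, because with $P=p\otimes p/|p|^2$ one has $|P\xi|^2+\bk p^2|(\mathbb I-P)\xi|^2=|\xi|^2+|p\times\xi|^2$. Let $\Pi$ be the $L^2$-orthogonal projection onto
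\[
\cN=\Big\{n:\ n_i=\sqrt{M_i}\Big(c_i+d\cdot p+e\frac{|p|^2}{2m_i}\Big),\quad c_i,e\in\R,\ d\in\R^3\Big\}.
\]

\begin{theo}\label{thr.gap}
The kernel of $L$ is $\cN$, and there is an explicitly computable $\lambda>0$ such that
\[
-(f,Lf)\ge\lambda\,\|f-\Pi f\|_\cH^2\qquad\text{for all }f\in\cH .
\]
\end{theo}

The proof has two steps. First, the dissipation controls the gradient of $f_i/\sqrt{M_i}$ for every $i$, once a suitable element of $\cN$ has been subtracted from $f$. Second, this gradient controls the $\cH$ norm. The only outside result used is the Poincar\'e inequality on a ball. The value of $\lambda$ is given in \eqref{lambda}.

\begin{theo}\label{thr.conv}
There is an explicitly computable $\delta>0$, depending only on the linearized system, with the following properties. Here $H^k=H^k(\T\times\R^3)$.
\begin{enumerate}
\item[(i)] Let $k\ge0$ and $\fin\in H^k$. The orthogonal projection of $\fin$ onto the kernel of $L-v\cdot\na_x$ is $f^\infty=\Pi\int_{\T}\fin\,dx$, and the solution of \eqref{eq.lin} satisfies
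\[
\|f(t)-f^\infty\|_{H^k}\le C e^{-\delta t}\|\fin-f^\infty\|_{H^k}.
\]
\item[(ii)] Let $k\ge3$, and let $\cM$ be the global Maxwellian with the same species masses, total momentum and total energy as $\Fin$. Take $\delta$ for the linearization at $\cM$. There is $\eps_0>0$ such that, if $\|(\Fin-\cM)/\sqrt\cM\|_{H^k}\le\eps\le\eps_0$, then \eqref{eq} has a unique global solution, and
\[
\big\|(F(t)-\cM)/\sqrt\cM\big\|_{H^k}\le C\eps\, e^{-\delta t}.
\]
\end{enumerate}
The constants $C$ and $\eps_0$ are computable from $k$, the Maxwellian and the parameters of the system.
\end{theo}

Solutions are understood in the class where the perturbation lies in $C([0,t_*];H^k)\cap L^2(0,t_*;H^k(\cH))$ for every $t_*>0$; see Section \ref{sec.not} for the notation. The cases $k=1$ in (i) and $k\ge4$ in (ii) are those of \cite{GZ}.

\begin{rem}
In \cite{GZ} the nonlinear rate is written as $\lambda/4$. Theorem \ref{thr.gap} remains true when $\lambda$ is replaced by $\min\{\lambda,4\delta\}$, and with this explicit value both theorems hold in that form. Some such reduction of $\lambda$ is needed in general. Multiplying all $C^{(ij)}$ by $\nu$ multiplies the gap by $\nu$. But for $\gamma\ge-1$, multiplication by $v_1$ is form-bounded with respect to $L$. By analytic perturbation of the isolated semisimple eigenvalue $0$ \cite[Ch.~VII]{Kato}, the operator $\nu L-2\pi\mathrm i\,v_1$, which governs the mode $e^{2\pi\mathrm ix_1}$, then has an eigenvalue that stays bounded as $\nu\to\infty$. This observation is not used below.
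\end{rem}

\subsection{Outline}
Section \ref{sec.lin} records the weak form of the operators and some elementary bounds. Theorem \ref{thr.gap} is proved in Section \ref{sec.gap}, and Theorem \ref{thr.conv} in Section \ref{sec.decay}. The Appendix contains the routine solvability theory for the linear equation.

\subsection{Notation}\label{sec.not}
In a term with indices $i,j$ we write
\[
v=p/m_i,\qquad w=p'/m_j,\qquad z=v-w,\qquad A=A^{(ij)}[z].
\]
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and inner product in $p$, or in $(x,p)$ when $x$ is present, summed over the species. The latter also denotes the pairing of $\cH$ with its dual $\cH'$. Since $\gamma\ge-2$, we have $\|f\|_{\cH'}\le\|f\|\le\|f\|_\cH$. Radial truncation and mollification show that $C_c^\infty$ is dense in $\cH$.

The derivative $\pa_v^\beta$ acts on the $i$th component as $m_i^{|\beta|}\pa_p^\beta$. For $E=\cH$ or $\cH'$ we set
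\[
\|f\|_{H^k(E)}^2=\sum_{|\alpha|+|\beta|\le k}\int_{\T}\|\pa_x^\alpha\pa_v^\beta f\|_E^2\,dx .
\]
The letter $C$ denotes explicitly computable constants.

\section{Conserved quantities and linearization}\label{sec.lin}

Let $F_i=\sqrt{M_i}f_i$. Integrating by parts and exchanging $(i,p)$ with $(j,p')$ gives
\[
(\Gamma(f,f),\sqrt M\varphi)=-\frac12\sum_{i,j}\iint(\na\varphi_i-\na\varphi_j')\cdot A\,(F_j'\na F_i-F_i\na F_j')\,dp\,dp' .
\]
If $\sqrt M\varphi\in\cN$, then $\na\varphi_i-\na\varphi_j'=ez$, and $Az=0$. We obtain the conservation laws
\begin{equation}\label{cons}
\Pi\,\Gamma(f,f)=0 .
\end{equation}
Now polarize the weak form and use $\na M_i=-vM_i/\theta$ and $Az=0$. With $g_i:=f_i/\sqrt{M_i}$ this gives
\[
-(Lf,\sqrt M\varphi)=\frac12\sum_{i,j}\iint M_iM_j'\,(\na\varphi_i-\na\varphi_j')\cdot A\,(\na g_i-\na g_j')\,dp\,dp' .
\]
Hence $L$ is symmetric, $L\Pi=\Pi L=0$, and
\begin{equation}\label{D}
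D(f):=-(f,Lf)=\frac12\sum_{i,j}C^{(ij)}\iint M_iM_j'\,|z|^\gamma\,\big|z\times(\na g_i-\na g_j')\big|^2dp\,dp' .
\end{equation}
In particular, $D(f-n)=D(f)$ for $n\in\cN$.

\subsection*{Two elementary bounds}
Recall Peetre's inequality $\bk z^\mu\le C\bk p^\mu\bk{p'}^{|\mu|}$. If $\mu>-3$ and $\Phi$ is bounded and rapidly decreasing, then
\begin{equation}\label{conv}
\int|z|^\mu|\Phi(p')|\,dp'\le C\bk p^\mu .
\end{equation}
Indeed, on $|z|\ge1$ we use Peetre's inequality. On $|z|\le1$ we have $|\Phi(p')|\le C\bk p^\mu$, and $|z|^\mu$ is integrable.

Next, $\bk z^2|z\times\xi|^2\le|z|^2(|\xi|^2+|z\times\xi|^2)$. Since $\gamma\ge-2$, it follows that $\xi\cdot A\xi\le C\bk z^\gamma(|\xi|^2+|z\times\xi|^2)$. Also $|A|\le C\bk z^{\gamma+2}$ and $|z\times\xi|\le|v\times\xi|+|w||\xi|$. By Peetre's inequality,
\begin{equation}\label{Abound}
|A^{1/2}\na f_i|+|A|^{1/2}|f_i|\le C\bk{p'}^2|f_i|_* .
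\end{equation}
Since $\sqrt{M_i}\na g_i=\na f_i+vf_i/(2\theta)$ and $Av=Aw$, this gives $D(f)\le C\|f\|_\cH^2$. So $L:\cH\to\cH'$ is bounded and \eqref{D} holds on all of $\cH$. As usual, the domain of $L$ in $L^2$ is $\{f\in\cH:Lf\in L^2\}$.

\section{Proof of Theorem \ref{thr.gap}}\label{sec.gap}

Let $f\in\cH$ and $g_i=f_i/\sqrt{M_i}$, and write $[h]_i^2=\int\bk p^\gamma|h|^2M_i\,dp$. We keep only the terms $j=1$ in \eqref{D}. Let $\E$ denote the average in $p'$ with respect to $M_1'\,dp'/\rho_1$. The vector $w=p'/m_1$ satisfies
\[
\E w=0,\qquad\E[w\otimes w]=s\,\mathbb I,\qquad s:=\theta/m_1 .
\]
Put $X_i=\na g_i(p)$ and $Y=\na g_1(p')$.

\begin{lemma}\label{lem.grad}
If $\E Y=0$ and $\E[w\cdot Y]=0$, then
\[
\sum_i\big([\na g_i]_i^2+[p\times\na g_i]_i^2\big)\le C_1D(f).
\]
\end{lemma}

\begin{proof}
Since $M_1$ is radial, an integration by parts shows that $\E[w\times Y]=0$ as well. Consider
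\[
q_i=(v-w)\times(X_i-Y)=v\times X_i-v\times Y-w\times X_i+w\times Y .
\]
Its moments of order zero and one are
\begin{equation}\label{moments}
U_i:=\E q_i=v\times X_i,\qquad R_i:=\E[w\times q_i]=2sX_i+Sv+b,
\end{equation}
where $S=\E[Y\otimes w]$ and $b=\E[w\times(w\times Y)]$ depend on neither $p$ nor $i$. For the second identity we used $\E w=0$ and
\[
-\E[w\times(v\times Y)]=\E[(w\cdot v)Y-(w\cdot Y)v]=Sv,\qquad-\E[w\times(w\times X_i)]=2sX_i .
\]

Both moments are controlled by the dissipation. By the Cauchy--Schwarz inequality,
\[
\bk p^\gamma\big(|U_i|^2+|R_i|^2\big)\le\kappa\,\E\big[|z|^\gamma|q_i|^2\big],\qquad
\kappa:=\max_i\sup_p\,\bk p^\gamma\,\E\big[\bk w^2|z|^{-\gamma}\big],
\]
and $\kappa$ is finite by \eqref{conv}. Integrating against $M_i$ and comparing with \eqref{D}, we get
\begin{equation}\label{UR}
\sum_i\big([U_i]_i^2+[R_i]_i^2\big)\le\frac{2\kappa}{\rho_1\min_iC^{(i1)}}\,D(f).
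\end{equation}

It remains to bound $S$ and $b$. For $i=1$, identity \eqref{moments} at the point $p'$ reads $R_1'=2sY+Sw+b$. Therefore
\[
\E R_1'=b,\qquad\E[R_1'\otimes w]=3sS .
\]
By Cauchy--Schwarz again, $|b|^2+9s^2|S|^2\le\rho_1^{-1}\E[\bk w^2\bk{p'}^{-\gamma}]\,[R_1]_1^2$. Hence
\[
\sum_i[Sv+b]_i^2\le\kappa'[R_1]_1^2,\qquad
\kappa':=\frac{\E[\bk w^2\bk{p'}^{-\gamma}]}{\rho_1}\sum_i\int\bk p^\gamma\Big(1+\frac{|v|^2}{9s^2}\Big)M_i\,dp .
\]
Since $2sX_i=R_i-(Sv+b)$ and $p\times X_i=m_iU_i$, the lemma follows from \eqref{UR} with
\[
C_1=\frac{2\kappa}{\rho_1\min_iC^{(i1)}}\max\Big\{\frac{1+\kappa'}{2s^2},\,m_1^2,\dots,m_N^2\Big\}.\qedhere
\]
\end{proof}

The second step is a weighted Poincar\'e inequality. It is proved by expanding a square, as in \cite[Section 5]{MS}. Let $a_i=1/(2m_i\theta)$, and let $B_i$ be the ball centered at $0$ with radius $r_i=(1+12/a_i)^{1/2}$.

\begin{lemma}\label{lem.poinc}
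If $\int_{B_i}g_i\,dp=0$, then $\int|f_i|_*^2\,dp\le C_2\big([\na g_i]_i^2+[p\times\na g_i]_i^2\big)$.
\end{lemma}

\begin{proof}
We drop the index and write $W=\bk p^\gamma$. We have $\sqrt M\,\na g=\na f+apf$, so $\int W|p\times\na f|^2=[p\times\na g]^2$. Expand the square, integrate the cross term by parts, and use $\Div(Wp)\le6W$:
\[
[\na g]^2\ge\int W\big(|\na f|^2+(a^2|p|^2-6a)f^2\big)
=\int W\Big(|\na f|^2+\frac{a^2}2\bk p^2f^2+\frac{a^2}2(|p|^2-r^2)f^2\Big).
\]
The last term is negative only on $B$. There the Poincar\'e inequality $\int_Bg^2\le r^2\int_B|\na g|^2$ gives
\[
\int_BWf^2=\int_BWMg^2\le\omega r^2[\na g]^2,\qquad\omega:=\frac{\max_BWM}{\min_BWM}.
\]
The lemma follows with $C_2=\max_i\big(\max\{1,2a_i^{-2}\}\,(1+a_i^2r_i^4\omega_i/2)\big)$.
\end{proof}

We can now conclude. Subtracting $n\in\cN$ from $f$ replaces $Y$ by $Y-d-ew$. Choose $d=\E Y$ and $e=\E[w\cdot Y]/(3s)$, so that Lemma \ref{lem.grad} applies to $f-n$. Then choose the constants $c_i$ so that Lemma \ref{lem.poinc} applies to each component. This gives
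\[
\|f-n\|_\cH^2\le C_1C_2\,D(f-n)=C_1C_2\,D(f).
\]
Finally, $f-\Pi f=(\mathbb I-\Pi)(f-n)$. If $(n^l)$ is an $L^2$-orthonormal basis of $\cN$, the norm of $\mathbb I-\Pi$ on $\cH$ is at most $C_3=1+\sum_l\|n^l\|_\cH\|\bk p^{-1-\gamma/2}n^l\|$. The inequality of Theorem \ref{thr.gap} therefore holds with
\begin{equation}\label{lambda}
\lambda=\frac1{C_1C_2C_3^2}.
\end{equation}
It also shows that $Lf=0$ implies $f\in\cN$. \qed

\begin{rem}
This section uses only $\gamma<3$. So $D(f)\ge\lambda\|f-\Pi f\|_\cH^2$ also holds in the Coulomb case $\gamma=-3$, although $\cH$ then no longer embeds in $L^2$. Moreover, only the collisions with species $1$ were used, and $N=1$ is allowed.
\end{rem}

\section{Exponential decay to global equilibrium}\label{sec.decay}

We prove one estimate for the linear equation with a source term, and then apply the contraction principle. Write $\cT=\pa_t+v\cdot\na_x$ and $\bar\Pi f=\Pi\int_{\T}f\,dx$.

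The first lemma is a version of estimates in \cite{Guo,CTW}. It handles both the derivatives of $L$ and the nonlinear term.

\begin{lemma}\label{lem.bil}
There are bilinear maps $\Gamma_\beta$, with $\Gamma_0=\Gamma$, such that $\|\Gamma_\beta(f,h)\|_{\cH'}\le C_\beta\|f\|_\cH\|h\|$ and
\[
\pa_v^\beta\Gamma(f,h)=\sum_{\beta_1+\beta_2+\beta_3=\beta}\frac{\beta!}{\beta_1!\beta_2!\beta_3!}\,\Gamma_{\beta_3}(\pa_v^{\beta_1}f,\pa_v^{\beta_2}h).
\]
\end{lemma}

\begin{proof}
Put $\phi_j=\sqrt{M_j}$ and $\psi_j=-\na\sqrt{M_j}$. For a test function $\zeta$, let $Z=\phi_j'\na\zeta_i+\psi_j'\zeta_i$. Using $Av=Aw$, and then integrating by parts in $p'$, we find
\begin{align*}
(\Gamma(f,h),\zeta)&=-\sum_{i,j}\iint Z\cdot A\,(h_j'\na f_i-f_i\na h_j')\,dp\,dp'\\
&=-\sum_{i,j}\iint h_j'\,\big\{Z\cdot A\na f_i+f_i\Div_{p'}(AZ)\big\}\,dp\,dp' .
\end{align*}
Define $\Gamma_\beta$ by the same formula with $\pa_v^\beta\phi,\pa_v^\beta\psi$ in place of $\phi,\psi$. The shift $(p,p')\mapsto(p+m_iy,\,p'+m_jy)$ leaves $A$ unchanged. Differentiating in $y$ gives the Leibniz formula.

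For the bound, note that
\[
\Div_{p'}(AZ)=\na\phi_j'\cdot A\na\zeta_i+(A:\na\psi_j')\,\zeta_i+\frac{2C^{(ij)}}{m_j}|z|^\gamma z\cdot Z .
\]
By \eqref{Abound} and $\bk p^{\gamma+1}|f_i|(|\na\zeta_i|+|\zeta_i|)\le2|f_i|_*|\zeta_i|_*$, the expression in braces is at most
\[
\Phi(p')\big(1+|z|^{\gamma+1}\bk p^{-\gamma-1}\big)\,|f_i|_*|\zeta_i|_* ,
\]
with $\Phi$ bounded and rapidly decreasing. The same holds for every $\Gamma_\beta$. By \eqref{conv} with $\mu=2\gamma+2\ge-2$, the factor in front of $|f_i|_*|\zeta_i|_*$ is bounded in $L^2(dp')$, uniformly in $p$. Apply Cauchy--Schwarz in $p'$ and then in $p$.
\end{proof}

Since $Lf=\Gamma(f,\sqrt M)+\Gamma(\sqrt M,f)$, the lemma gives
\begin{equation}\label{comm}
\|[\pa_v^\beta,L]f\|_{\cH'}\le C\sum_{|\beta'|<|\beta|}\|\pa_v^{\beta'}f\|_\cH .
\end{equation}
It also gives
\begin{equation}\label{alg}
\|\Gamma(f,h)\|_{H^k(\cH')}\le C\|f\|_{H^k(\cH)}\|h\|_{H^k},\qquad k\ge3 .
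\end{equation}
Indeed, in each term of the Leibniz expansion one of $f,h$ carries at most $k-2$ derivatives. We bound that factor in $L^\infty_x$ by the embedding $H^2(\T)\subset L^\infty(\T)$ for functions with values in a Hilbert space.

The next lemma controls the part of the solution that $D$ does not see. The use of a space-time Poincar\'e inequality for this purpose follows \cite{AAMN}.

\begin{lemma}\label{lem.macro}
If $u\in L^2(\R\times\T\times\R^3)$, $\cT u\in L^2(\R\times\T;\cH')$ and $\bar\Pi u=0$, then
\[
\|\Pi u\|_{L^2_{t,x,p}}\le C\big(\|u-\Pi u\|_{L^2_{t,x,p}}+\|\cT u\|_{L^2_{t,x}\cH'}\big).
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $(t,x)$, with dual variables $(\sigma,\xi)$, and let $n=\Pi\hat u$. If $\xi=0$ then $n=0$. Otherwise put $\ell=\sigma+\xi\cdot v$ and $r=|\sigma|+|\xi|\ge1$. Expanding $n$ in the basis $(n^l)$, we see that
\[
\|\na_vn\|+\|vn\|\le C\|n\|,\qquad\|\ell n\|_\cH\le Cr\|n\|,\qquad\|\ell^2n\|\le Cr^2\|n\| .
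\]
As in Heisenberg's inequality, an integration by parts gives
\[
|\xi|^2\|n\|^2=-2\operatorname{Re}(\ell n,\xi\cdot\na_vn)\le C|\xi|\,\|\ell n\|\,\|n\| .
\]
Also $|\sigma|\|n\|\le\|\ell n\|+C|\xi|\|n\|$. Hence $r\|n\|\le C\|\ell n\|$. On the other hand,
\[
\|\ell n\|^2=(\ell\hat u,\ell n)-(\hat u-n,\ell^2n)\le Cr^2\|n\|\big(\|\ell\hat u\|_{\cH'}+\|\hat u-n\|\big).
\]
So $\|n\|\le C(\|\ell\hat u\|_{\cH'}+\|\hat u-n\|)$, and Plancherel's theorem concludes the proof.
\end{proof}

For $\delta>0$, let $\cX_k\subset C([0,\infty);H^k)$ and $\cY_k$ be the Banach spaces with norms
\[
\|f\|_{\cX_k}^2=\sup_{t\ge0}e^{2\delta t}\|f\|_{H^k}^2+\int_0^\infty e^{2\delta t}\|f\|_{H^k(\cH)}^2dt,\qquad
\|G\|_{\cY_k}^2=\int_0^\infty e^{2\delta t}\|G\|_{H^k(\cH')}^2dt .
\]

\begin{lemma}\label{lem.lin}
There is an explicit $\delta>0$, independent of $k\ge0$, with the following property. If $\fin\in H^k$, $G\in\cY_k$, $\bar\Pi\fin=0$ and $\bar\Pi G=0$, then the solution of $\cT f=Lf+G$, $f(0)=\fin$, satisfies
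\[
\|f\|_{\cX_k}\le C\big(\|\fin\|_{H^k}+\|G\|_{\cY_k}\big).
\]
\end{lemma}

\begin{proof}
The Appendix provides the solution, its regularity and the energy identity on bounded time intervals.

\emph{Step 1: estimates in $L^2$.} Let $\cT u=Lu+J$ on $(0,t_*)$, and set $u^\perp=u-\Pi u$ and
\[
\tn u^2=\sup_{[0,t_*]}\|u\|^2+\|u\|_{L^2_{t,x}\cH}^2,\qquad\|J\|_-=\|J\|_{L^2_{t,x}\cH'} .
\]
The constants in this step do not depend on $t_*$. The energy identity and Theorem \ref{thr.gap} give
\begin{equation}\label{energy}
\sup_{[0,t_*]}\|u\|^2+\|u^\perp\|_{L^2_{t,x}\cH}^2\le C\big(\|u(0)\|^2+\|J\|_-\tn u\big).
\end{equation}
Since $\|\Pi u\|_\cH\le C\|\Pi u\|$, Young's inequality yields
\begin{equation}\label{basic}
\tn u\le C_*\big(\|u(0)\|+\|J\|_-+\|\Pi u\|_{L^2_{t,x,p}}\big).
\end{equation}
If $\bar\Pi u=0$, the last term can be omitted. To see this, apply Lemma \ref{lem.macro} to $\chi u$, where $\chi(t)=\min\{1,t,t_*-t\}_+$. We have $\cT(\chi u)=\chi(Lu^\perp+J)+\chi'u$, and $\chi=1$ on $(0,t_*)$ outside a set of measure at most $2$. Hence
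\[
\|\Pi u\|_{L^2_{t,x,p}}^2\le C\Big(\sup_{[0,t_*]}\|u\|^2+\|u^\perp\|_{L^2_{t,x}\cH}^2+\|J\|_-^2\Big).
\]
Together with \eqref{energy}, this gives, after enlarging $C_*$,
\begin{equation}\label{basic0}
\tn u\le C_*\big(\|u(0)\|+\|J\|_-\big)\qquad\text{if }\bar\Pi u=0 .
\end{equation}

\emph{Step 2: the exponential weight.} Set $\delta=1/(2C_*)$. Replacing $u$ by $e^{\delta t}u$ adds the source term $\delta e^{\delta t}u$. Its norm $\|\cdot\|_-$ is at most $\delta\tn{e^{\delta t}u}$, so it is absorbed by the left-hand side. Thus \eqref{basic} and \eqref{basic0} hold with $e^{\delta t}u$, $e^{\delta t}J$, $2C_*$ in place of $u$, $J$, $C_*$. We may then let $t_*\to\infty$.

\emph{Step 3: derivatives.} We bound $u=\pa_x^\alpha\pa_v^\beta f$ in $\cX_0$ for $|\alpha|+|\beta|\le k$, by induction on $|\beta|$, as in \cite{Guo}. Testing the equation against $\cN$ shows that $\bar\Pi f=0$ at all times. So \eqref{basic0} settles the case $\beta=0$. For $\beta\ne0$, we have $\cT u=Lu+J$ with
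\[
J=\pa_x^\alpha\pa_v^\beta G+[\pa_v^\beta,L]\pa_x^\alpha f-[\pa_v^\beta,v\cdot\na_x]\pa_x^\alpha f .
\]
Both commutators involve only derivatives of $f$ of total order at most $k$ and of order less than $|\beta|$ in $v$. By \eqref{comm} and the induction hypothesis, they are bounded in $\cY_0$. Moving $\pa_v^\beta$ onto the basis of $\cN$ gives $\|\Pi u\|\le C\|\pa_x^\alpha f\|$, which is already controlled. Now apply \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr.conv}]
(i) The function $f^\infty=\bar\Pi\fin$ is a stationary solution. Apply Lemma \ref{lem.lin} to $f-f^\infty$, with $G=0$. The resulting decay shows that every stationary solution satisfies $f=\bar\Pi f$. So $\bar\Pi$ is the orthogonal projection onto the kernel of $L-v\cdot\na_x$.

(ii) Let $u_\infty$ be the bulk velocity of $\cM$. The change of variables $(x,p)\mapsto(x-u_\infty t,\,p-m_iu_\infty)$ preserves \eqref{eq} and the $H^k$ norms, so we may assume $\cM=M$. The choice of $\cM$ then means that $\fin=(\Fin-M)/\sqrt M$ satisfies $\bar\Pi\fin=0$.

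For $h\in\cX_k$, let $\Psi(h)$ be the solution of $\cT f=Lf+\Gamma(h,h)$, $f(0)=\fin$. By \eqref{cons}, \eqref{alg} and Lemma \ref{lem.lin}, there is a constant $K$ such that, in the norm of $\cX_k$,
\[
\|\Psi(h)\|\le K(\eps+\|h\|^2),\qquad\|\Psi(h)-\Psi(\tilde h)\|\le K(\|h\|+\|\tilde h\|)\|h-\tilde h\| .
\]
If $8K^2\eps\le1$, then $\Psi$ is a contraction of the closed ball of radius $2K\eps$. Its fixed point $f$ is a global solution, and $\|f(t)\|_{H^k}\le2K\eps e^{-\delta t}$.

Let $\tilde f$ be another solution, not necessarily small. Then $h=\tilde f-f$ solves $\cT h=Lh+\Gamma(h,f)+\Gamma(\tilde f,h)$ with $h(0)=0$. Theorem \ref{thr.gap} implies
\begin{equation}\label{garding}
-(h,Lh)\ge\frac\lambda2\|h\|_\cH^2-C\|h\|^2 .
\end{equation}
With Lemma \ref{lem.bil} and the Sobolev embedding in $x$, we obtain
\[
\frac12\frac d{dt}\|h\|^2+\Big(\frac\lambda2-C\eps\Big)\|h\|_{L^2_x\cH}^2\le C\|h\|^2+C\|\tilde f\|_{H^k(\cH)}\|h\|\,\|h\|_{L^2_x\cH}.
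\]
Take $\eps_0$ so small that $C\eps_0\le\lambda/4$. Since $\|\tilde f\|_{H^k(\cH)}^2$ is locally integrable in time, the inequalities of Young and Gronwall give $h=0$.
\end{proof}

\section{Appendix}

We justify the manipulations in Lemma \ref{lem.lin}. The arguments are standard; compare \cite{Deg}. We work on a bounded interval $(0,t_*)$ with the norms of Step 1. Constants may now depend on $t_*$.

\begin{lemma}
(a) If $u\in L^2_{t,x}\cH$ and $\cT u\in L^2_{t,x}\cH'$, then $u\in C([0,t_*];L^2_{x,p})$ and $\frac d{dt}\|u\|^2=2(\cT u,u)$.

(b) If $\fin\in H^k$ and $G\in L^2_tH^k(\cH')$, then the problem $\cT f=Lf+G$, $f(0)=\fin$, has a unique solution in $C([0,t_*];H^k)\cap L^2_tH^k(\cH)$.
\end{lemma}

\begin{proof}
(a) Obtain $u_n$ from $u$ by keeping the Fourier modes $|\xi|\le n$ in $x$ and multiplying by a smooth cutoff function of $|p|/n$. These operations commute with $\cT$ and converge strongly to the identity in $L^2_{t,x}\cH$ and $L^2_{t,x}\cH'$. Moreover, $v\cdot\na_xu_n\in L^2$ and $(v\cdot\na_xu_n,u_n)=0$. So $\pa_tu_n\in L^2_{t,x}\cH'$, and the Lions--Magenes lemma gives the claim for $u_n$ and for $u_n-u_m$. The identity for $u_n-u_m$ shows that $(u_n)$ is a Cauchy sequence in $C([0,t_*];L^2_{x,p})$, and we pass to the limit.

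(b) Let $k=0$. By \eqref{garding}, Galerkin approximations built on smooth compactly supported functions satisfy
\begin{equation}\label{local}
\tn f\le C(\|\fin\|+\|G\|_-).
\end{equation}
A weak limit solves the problem. By (a), every solution is continuous in time and satisfies \eqref{local}, so the solution is unique.

Regularity in $x$ follows by applying \eqref{local} to difference quotients in $x$. For regularity in $v$, suppose that $\cT u=Lu+J$ with
\[
u,\ \pa_{x_l}u\in L^2_{t,x}\cH,\qquad J,\ \pa_{v_l}J\in L^2_{t,x}\cH',\qquad\pa_{v_l}u(0)\in L^2 .
\]
Let $\tau_\eta$ be the translation by $\eta$ in $v_l$. It is bounded on $\cH$ and $\cH'$, uniformly for $|\eta|\le1$. The quotient $u^\eta=(\tau_\eta u-u)/\eta$ solves
\[
\cT u^\eta=Lu^\eta+\frac{\tau_\eta J-J}\eta-\tau_\eta\pa_{x_l}u+\int_0^1\tau_{\sigma\eta}[\pa_{v_l},L]\tau_{(1-\sigma)\eta}u\,d\sigma .
\]
By \eqref{comm} and \eqref{local}, $\tn{u^\eta}$ stays bounded as $\eta\to0$. Hence $\pa_{v_l}u\in L^2_{t,x}\cH$, and it is continuous in time by (a). Apply this to $u=\pa_x^\alpha\pa_v^\beta f$ with $|\alpha|+|\beta|<k$, by induction on $|\beta|$. At each stage, the hypotheses on the source $J$ of Step 3 follow from \eqref{comm} and the induction hypothesis.
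\end{proof}

\end{document}
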